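\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{A Short Proof of the Folk Theorem for\\ Dynamic Bayesian Persuasion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Che, Kim, and Mierendorff (2023) study persuasion when evidence takes time, both parties pay for that time, and nobody can commit. Their folk theorem says that any payoff of either player strictly between sender-optimal persuasion and full revelation is a Markov perfect equilibrium payoff once the cost is small. I give a short, self-contained proof. One derivative identifies the sender's cheapest way to persuade, and convexity verifies her incentives. Every payoff is attained exactly, not only in the limit.
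\end{abstract}

\section{Introduction}

To persuade someone, one must first hold his attention. In the static model of \citet[henceforth KG]{KG} this is free, because the experiment is over before the receiver can move. When evidence arrives gradually and listening is costly, the receiver may leave, and he stays only if he expects to learn enough. \citet[henceforth CKM]{CKM} show that such expectations can be self-fulfilling. As the cost vanishes, Markov perfect equilibria support everything between the KG outcome and full revelation.

CKM obtain this folk theorem from a complete description of equilibrium play. They solve for the payoffs of five kinds of strategy, work out how these cross, distinguish regimes by a numerical threshold $\eta\approx0.943$, and verify optimality through viscosity solutions. This takes three propositions and ten lemmas.\footnote{Numbering refers to arXiv:2003.07338. CKM also establish the exact dynamics and a uniqueness result, which I do not reprove.} The present paper proves the theorem without that description.

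\paragraph*{What makes the proof short?}
Fix the belief $a$ at which the receiver agrees to the sender's preferred action. For each $z$, consider the plan that lets the belief drift to $z$ and holds it there until it jumps to $0$ or $a$. I let the sender use the cheapest of these plans. One derivative shows that only two values of $z$ can matter, and we never need to know which one wins. Her payoff is a maximum of convex functions. It is at least the payoff from holding the belief where it is, because that is one of the plans. These two facts give the optimality inequality for every experiment, and Dynkin's formula turns the inequality into a proof. It remains only to specify play at beliefs of the same order as the cost.

\paragraph*{Exact payoffs.}
CKM fix $a$ and then send the cost to zero, which delivers payoffs in the limit. To deliver a payoff exactly, as their theorem states, $a$ must move with the cost. For one value of the sender's payoff, $a$ then approaches the belief at which both players gain equally from persuasion, and there the bound on the cost in their Lemma 11 is not uniform. I cover this value by letting the receiver wait on a second small interval of beliefs. This step (Case 2b in the Appendix) is needed for no other payoff.

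\paragraph*{Related literature.}
The closest work is CKM, and I know of no other proof of their theorem. The three modes of persuasion, the cutoffs at low beliefs, and the quadratic in Lemma \ref{lem:cost} all appear there. Outside Case 2b the equilibria below are theirs. Lemma \ref{lem:hold} is a form of their unimprovability argument, which descends from \citet{CM}. Optimizing over the point at which a path comes to rest is in the spirit of the most rapid approach paths of \citet{SS}. What is new is the use of that idea in place of the crossing analysis, the direct verification, and Case 2b. \citet{BC}, \citet{HO}, and \citet{ES} study gradual persuasion with other information technologies. No result from any of these papers is assumed.

Section \ref{sec:model} sets out the game. Section \ref{sec:folk} states the theorem and reduces it to one proposition. Section \ref{sec:dynamics} solves the sender's cost-minimization problem, and Section \ref{sec:conclusion} comments on the construction. The Appendix completes the proof.

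\section{Model}\label{sec:model}

The game is that of CKM. The state $\omega$ is $L$ or $R$, and $p$ denotes the public probability of $R$, with prior $p_0$. The receiver (he) eventually chooses $\ell$ or $r$ and earns $u_\ell^\omega$ or $u_r^\omega$, where $u_\ell^L>\max\{u_r^L,0\}$ and $u_r^R>\max\{u_\ell^R,0\}$. The sender (she) earns $v>0$ from $r$ and nothing from $\ell$.

\paragraph*{KG benchmark.}
Write $U_\ell(p)$ and $U_r(p)$ for the receiver's expected payoffs from the two actions, and $\mathcal U(p)$ for the larger one. His gain from $r$ is
\[
D(p):=U_r(p)-U_\ell(p)=d\,(p/\hat p-1),\qquad d:=u_\ell^L-u_r^L>0,
\]
where $\hat p\in(0,1)$ is his indifference belief. The KG solution gives the sender $\min\{p_0/\hat p,1\}v$ and the receiver $\mathcal U(p_0)$. Full revelation gives them $p_0v$ and $p_0u_r^R+(1-p_0)u_\ell^L$.

\paragraph*{Dynamic model.}
Time is continuous and there is no discounting. At each instant the sender runs a public experiment or passes, and the receiver acts, which ends the game, or waits. While an experiment runs, each player pays a flow cost $c>0$. The receiver must act in the end, so waiting forever is worth no more to him than the better action at the limiting belief.

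\paragraph*{Feasible experiments.}
An experiment is a countable family of Poisson signals. The absolute differences between their arrival rates in the two states must sum to at most $\lambda$. Rescaling time replaces $c$ by $c/\lambda$, so I take $\lambda=1$. By Bayes' rule, a signal that moves the belief from $p$ to $q$ at rate $\gamma$ has rates $\gamma q/p$ and $\gamma(1-q)/(1-p)$ in the two states. These differ by $\alpha(q):=\gamma|q-p|/(p(1-p))$. An experiment is thus a list of weights $\alpha(q)\ge0$ with $\sum_{q\neq p}\alpha(q)\le1$. The belief jumps to $q$ at rate $\alpha(q)p(1-p)/|q-p|$, and, being a martingale, it drifts between jumps at rate
\[
\dot p=-p(1-p)\sum\nolimits_q\alpha(q)\sgn(q-p).
\]
Passing corresponds to $\alpha=0$.

\paragraph*{Solution concept.}
A Markov profile $\sigma$ assigns to each $p$ an experiment $\alpha(\cdot\,;p)$ and a choice among $\ell$, $r$, and waiting. It is \emph{admissible} if the drift equation has a solution from every belief and the time $\tau$ at which the receiver acts is well defined. Where there are several solutions, the belief moves in the direction prescribed at the current point. Let $V^\sigma(p)$ and $U^\sigma(p)$ be the sender's and the receiver's expected payoffs from $p$, net of flow costs.

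\begin{defn}\label{def:mpe}
An admissible profile $\sigma$ is a \emph{Markov perfect equilibrium} (MPE) if
\begin{enumerate}
\item[(i)] the sender has no profitable admissible deviation from any belief;
\item[(ii)] the receiver has no profitable admissible deviation from any belief;
\item[(iii)] at each $p$ where the receiver acts, $\alpha(\cdot\,;p)$ maximizes
\[
\sum\nolimits_q\alpha(q)\frac{p(1-p)}{|q-p|}\bigl(V^\sigma(q)-V^\sigma(p)\bigr)-c\,\mathbf 1_{\{\alpha\neq0\}}.
\]
\end{enumerate}
\end{defn}

Condition (iii) is CKM's refinement. In it, $V^\sigma(p)$ equals $v$ or $0$ according to the receiver's action.

\section{Persuasion Equilibria}\label{sec:folk}

The following is Theorem 2 of CKM.

\begin{thm}\label{thm:folk}
Let $p_0\in(0,1)$.
\begin{enumerate}
\item[(a)] If $p_0v<V<\min\{p_0/\hat p,1\}v$, then for every sufficiently small $c$ some MPE has $V^\sigma(p_0)=V$.
\item[(b)] If $\mathcal U(p_0)<U<p_0u_r^R+(1-p_0)u_\ell^L$, then for every sufficiently small $c$ some MPE has $U^\sigma(p_0)=U$.
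\end{enumerate}
\end{thm}

I derive it from a family of equilibria indexed by a persuasion target $a$, which is $p^*$ in CKM's notation.

\begin{prop}\label{prop:eq}
Let $K\subset(\hat p,1)$ be compact. For all sufficiently small $c$ and every $a\in K$ with $v-D(a)\notin(0,c^{3/2})$, there are an MPE $\sigma$ and a cutoff $p_*=O(c)$ such that, for $p\in[p_*,a)$,
\[
V^\sigma(p)=\frac pa\,v-c\,T(p,a),\qquad U^\sigma(p)=U_\ell(p)+\frac pa\,D(a)-c\,T(p,a).
\]
Here $T(p,a)\in(0,2]$ is independent of $c$ and continuous in $a$.
\end{prop}

Throughout, $O(\cdot)$ and $o(\cdot)$ terms are uniform over the targets $a\in K$ under consideration.

\begin{proof}[Proof of Theorem \ref{thm:folk}]
Put $\Pi(a):=p_0v/a$ for part (a) and $\Pi(a):=U_\ell(p_0)+p_0D(a)/a$ for part (b). In both cases $\Pi$ is a nonconstant affine function of $1/a$, and it maps $(\max\{p_0,\hat p\},1)$ onto the stated range of payoffs. Let $\Pi(a_0)$ be the desired payoff, and let $K$ be a compact neighborhood of $a_0$ in that interval. For small $c$, the intermediate value theorem gives $a\in K$ with
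\[
\Pi(a)-c\,T(p_0,a)=\Pi(a_0).
\]
Since $T(p_0,\cdot)$ is bounded and bounded away from zero on $K$, the distance $|a-a_0|$ is of exact order $c$. Hence $|v-D(a)|$ is of exact order $c$ if $D(a_0)=v$, and is bounded away from zero otherwise. Either way it exceeds $c^{3/2}$ for small $c$. Proposition \ref{prop:eq} applies, and $p_*<p_0<a$.
\end{proof}

\section{Persuasion Dynamics}\label{sec:dynamics}

Fix $a$ and put $\Delta:=D(a)$. From now on the receiver's payoff is measured net of $U_\ell(p)$. This does not affect his incentives, because $U_\ell(p_t)$ is a martingale. Both players then earn $0$ from action $\ell$, while action $r$ at belief $a$ pays $v$ to the sender and $\Delta$ to the receiver.

\subsection{Modes of Persuasion}

For a function $f$ with right derivative $f'$, define
\[
Gf(p;q):=\frac{f(q)-f(p)-f'(p)(q-p)}{|q-p|},\qquad k(p):=\frac{c}{p(1-p)}.
\]
Under an experiment $\alpha$, the expected rate of change of $f(p_t)$ is $p(1-p)\sum_q\alpha(q)Gf(p;q)$ if $f$ is smooth. So $Gf(p;q)$ is the benefit of a signal with posterior $q$, and $k(p)$ is its cost in the same units.

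The sender \emph{aims at $q$} if $\alpha(q)=1$. The belief then drifts away from $q$. On an interval where she does so, conditioning on the first jump shows that either player's payoff $f$ solves the linear equation $Gf(p;q)=k(p)$. I call such a function \emph{aimed at $q$}. In terms of the chord slope $m(p):=(f(q)-f(p))/(q-p)$, the equation says
\begin{equation}\label{eq:aim}
m'=\frac{k}{|q-p|},\qquad\text{or equivalently}\qquad f'=m-\sgn(q-p)\,k .
\end{equation}
An aimed function is strictly convex, since $q\in[0,1]$ and
\begin{equation}\label{eq:convex}
f''=k\left[\frac1{|q-p|}+\sgn(q-p)\Bigl(\frac1p-\frac1{1-p}\Bigr)\right]>0 .
\end{equation}

The sender \emph{holds} at $p\in(0,a)$ if $\alpha(0)=\alpha(a)=1/2$. There is then no drift, and a jump arrives at rate $a(1-p)/(2(a-p))$. The expected cost of holding until it arrives is
\[
S(p):=\frac{2c\,(a-p)}{a(1-p)}\le2c .
\]
Whenever $f(0)=0$ and $f(a)=v$, the derivative cancels from the following sum:
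\begin{equation}\label{eq:sum}
Gf(p;0)+Gf(p;a)=\frac{v-f(p)}{a-p}-\frac{f(p)}p=2k(p)\,\frac{pv/a-f(p)}{S(p)} .
\end{equation}

\begin{lem}\label{lem:hold}
Let $f$ be convex on $[0,a]$ with $f(0)=0$ and $f(a)=v$. Let $p\in(0,a)$ satisfy $f(p)\ge pv/a-S(p)$. If $Gf(p;0)$ or $Gf(p;a)$ equals $k(p)$, then $Gf(p;q)\le k(p)$ for all $q\in[0,a]\setminus\{p\}$.
\end{lem}

\begin{proof}
By \eqref{eq:sum}, both $Gf(p;0)$ and $Gf(p;a)$ are at most $k(p)$. By convexity, $Gf(p;q)$ is nondecreasing in $|q-p|$ on each side of $p$.
\end{proof}

\subsection{The Cheapest Way to Persuade}

If the belief starts at $p$ and ends at $0$ or $a$, it ends at $a$ with probability $p/a$. Rules with this property therefore differ only in their cost.

\begin{lem}\label{lem:cost}
There is a Markov rule on $(0,a)$ that takes the belief to $0$ or $a$, drifts to the right on $(0,a/2)$, and has an expected cost $C(p)$ with the following properties.
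\begin{enumerate}
\item[(a)] $0<C\le S$ on $(0,a)$. The ratio $T:=C/c$ is independent of $c$, is continuous in $a$, and equals $1+p\log(1/p)+O(p)$ as $p\to0$.
\item[(b)] The function $F(p):=pv/a-C(p)$, with $F(0):=0$ and $F(a):=v$, is convex on $[0,a]$. It satisfies $GF(p;q)\le k(p)$ for all $p\in(0,a)$ and $q\in[0,a]\setminus\{p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in(0,a]$, let \emph{plan $z$} aim at $0$ below $z$, aim at $a$ above $z$, and hold at $z$ if $z<a$. By \eqref{eq:aim}, its expected cost is
\begin{equation}\label{eq:plan}
C_z(p)=
\begin{cases}
\displaystyle p\left[\frac{S(z)}z+\int_p^z\frac{k(t)}t\,dt\right]&\text{if }p\le z,\\[3ex]
\displaystyle (a-p)\left[\frac{S(z)}{a-z}+\int_z^p\frac{k(t)}{a-t}\,dt\right]&\text{if }p>z.
\end{cases}
\end{equation}

(a) Fix $p$. The cost $C_z(p)$ is continuous in $z$, and for $z\ne p$,
\[
\frac{\partial C_z(p)}{\partial z}=-\frac{c\,(2z^2-3az+a)}{az(1-z)^2}\,\min\Bigl\{\frac pz,\frac{a-p}{a-z}\Bigr\}.
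\]
So as $z$ rises the cost falls, except between the real roots of the quadratic, if there are any. Its minimum over $z$ is therefore attained at $a$ or at the smaller root. Put
\[
\xi:=\tfrac14\Bigl(3a-\sqrt{\max\{9a^2-8a,\,0\}}\Bigr)\in[a/2,\,3a/4],
\]
which is that root when it exists. Then
\[
C:=\min\{C_\xi,C_a\}=\min_zC_z,\qquad\text{so}\qquad C(p)\le C_p(p)=S(p).
\]
The other claims in (a) follow from \eqref{eq:plan}, the continuity of $\xi$ in $a$, and the formula $\int dt/(t^2(1-t))=\log(t/(1-t))-1/t$.

(b) Let $F_z(p):=pv/a-C_z(p)$, with $F_z(0):=0$ and $F_z(a):=v$. This function is aimed at $0$ below $z$ and at $a$ above $z$. If $z<a$, its two one-sided slopes at $z$ agree, by \eqref{eq:sum} and $C_z(z)=S(z)$. It is continuous at $a$, and $F_z(0+)=-c<F_z(0)$. Hence $F_z$ is convex on $[0,a]$ by \eqref{eq:convex}, and so is $F=\max\{F_\xi,F_a\}$. At each $p$, the value and right derivative of $F$ are those of one of these two functions. Thus $GF(p;0)$ or $GF(p;a)$ equals $k(p)$, and Lemma \ref{lem:hold} gives (b).

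It remains to give a Markov rule with cost $C$. The nonnegative function $(F-F_a)/p$ has right derivative $(GF(p;0)-k(p))/p\le0$, so once it vanishes it stays zero. It is also constant on $(0,\xi]$, by \eqref{eq:plan}. Hence it is positive exactly on an interval $(0,\pi)$, where $\pi=0$ or $\pi>\xi$. Use plan $\xi$ on $(0,\pi)$ and plan $a$ on the rest of $(0,a)$. Neither plan drifts into the other's region, so this rule costs $C$.
\end{proof}

\subsection{Equilibrium Strategies}

The receiver waits on $W:=I\cup[p_*,a)$, where $I$ is a possibly empty interval below $p_*$. He takes $r$ on $[a,1]$ and $\ell$ on $Z:=[0,p_*)\setminus I$. The sender passes on $[a,1]$ and follows the rule of Lemma \ref{lem:cost} on $[p_*,a)$. Since $p_*=O(c)$, that rule never drifts below $p_*$. The payoffs on $[p_*,a)$ are therefore $F$ for the sender and
\[
H(p):=p\Delta/a-C(p)
\]
for the receiver, as Proposition \ref{prop:eq} claims. On $I$ the sender aims upward, and the belief drifts down until it jumps or the receiver leaves. On $Z$ she plays as the refinement dictates. The Appendix chooses $p_*$ and $I$ and checks the incentives.

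\section{Concluding Discussions}\label{sec:conclusion}

\paragraph*{The second waiting interval.}
Suppose $D(a_0)=v$ and the sender is to receive $p_0v/a_0$. Then $v-\Delta$ is positive and of order $c$. The estimates in the Appendix show that Case 2b does arise here. If $I$ were empty, there would be beliefs below $p_*$ at which the sender aims at $a$ and the receiver would rather listen than leave. For every other payoff in Theorem \ref{thm:folk}, Cases 1 and 2a suffice.

\paragraph*{The excluded targets.}
Proposition \ref{prop:eq} makes no claim when $0<v-D(a)<c^{3/2}$. Theorem \ref{thm:folk} never uses these targets, and I leave open whether all of them can be supported.

\appendix

\section{Proof of Proposition \ref{prop:eq}}

Take $c$ small throughout. In particular, $2c\le d(1-a)$, and the cutoff $p_*=O(c)$ defined below is less than $\min\{a/2,\hat p\}$.

\subsection{Constructing Payoffs at Low Beliefs}

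For $q<1$, the ratio $p(1-p)/(q-p)$ increases from $0$ to $\infty$ on $(0,q)$. Define $b\in(0,a)$ by
\begin{equation}\label{eq:b}
\frac{b(1-b)}{a-b}\,\min\{v,\Delta\}=c,\qquad\text{so that}\qquad b=\frac{ac}{\min\{v,\Delta\}}+O(c^2).
\end{equation}
Let $f$ and $g$ vanish on $[0,b]$ and be aimed at $a$ on $[b,a)$, with $f(a)=v$ and $g(a)=\Delta$. These are the two players' payoffs when the sender aims at $a$ and the receiver leaves at $b$. By \eqref{eq:aim} and \eqref{eq:b}, $f'(b)$ and $g'(b)$ are nonnegative. So $f$ and $g$ are convex on $[0,a]$ and positive on $(b,a]$.

Along with $p_*$ and $I$, each case defines a function $\Phi$ on $[0,p_*]$. It is nonnegative, convex, and Lipschitz, equals the sender's payoff on $I$, and has $\Phi(0)=0$ and $\Phi(p_*)=F(p_*)$. Extend it by $\Phi:=F$ on $[p_*,a]$ and $\Phi:=v$ above $a$. In each case I check that
\begin{gather}
F\ge0\ \text{ and }\ H\ge0\ \text{ on }[p_*,a],\qquad g\ge0\ \text{ on }I,\label{eq:pos}\\
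G\Phi(p;q)\le k(p)\quad\text{for }p\in I\text{ and }q\in\{0,p_*,a\}.\label{eq:low}
\end{gather}
Note that $F(p)/p$ and $H(p)/p$ differ by a constant, are nondecreasing by convexity, and tend to $-\infty$ as $p\to0$. The first part of \eqref{eq:pos} therefore needs checking only at $p_*$.

\paragraph*{Case 1: $v\le\Delta$.}
Let $p_*$ be the first positive belief at which $F=f$. Put $\Phi:=f$ on $[0,p_*]$ and $I:=(b,p_*)$, which is empty if $p_*\le b$. On $I$ the sender aims at $a$. Since $H(p_*)\ge F(p_*)\ge0$, \eqref{eq:pos} holds. For $p\in I$ we have $f(p)>F(p)\ge pv/a-S(p)$, so Lemma \ref{lem:hold} gives \eqref{eq:low}. The same inequality and \eqref{eq:aim} give
\[
\frac va+\frac ca\log\frac pb\ \le\ \frac{v-f(p)}{a-p}\ <\ \frac va+\frac{2c}{a(1-a)} .
\]
Hence $p_*\le b\,e^{2/(1-a)}=O(c)$.

\paragraph*{Case 2: $\delta:=v-\Delta\ge c^{3/2}$.}
Let $p_*$ be the first positive zero of $H$. Then $F(p_*)=\delta p_*/a>0$, which gives the first part of \eqref{eq:pos}. Also $p_*=aC(p_*)/\Delta$, so Lemma \ref{lem:cost}(a) and \eqref{eq:b} show that $p_*$ is of exact order $c$ and that
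\begin{equation}\label{eq:h}
h:=p_*-b\quad\text{is of exact order}\quad c^2\log(1/c).
\end{equation}
Let $\Lambda$ be the line through $(p_*,F(p_*))$ and $(a,v)$. Its slope is $\mu=v/a+O(c)$. For $p<p_*$, the chord from a point $(p,s)$ to the point of $\Lambda$ above $q\in\{p_*,a\}$ has slope $\mu-(s-\Lambda(p))/(q-p)$. Therefore
\begin{equation}\label{eq:line}
\text{the chord to $a$ is the steeper one if $s>\Lambda(p)$, and the chord to $p_*$ if $s<\Lambda(p)$.}
\end{equation}

\paragraph*{Case 2a: $\Lambda(b)\ge0$.}
Let $I$ be empty and let $\Phi$ be linear on $[0,p_*]$. There is nothing more to check.

\paragraph*{Case 2b: $\Lambda(b)<0$.}
This inequality says that $\delta p_*/a<\mu h$, so $\delta=O(c\log(1/c))$ by \eqref{eq:h}. Hence $k=\mu+o(1)$ on $[b,p_*]$, both being $\Delta/a+o(1)$. On the same interval, $g(b)=g'(b)=0$, and $g''=O(1/c)$ by \eqref{eq:convex}. Since $\delta\ge c^{3/2}$, it follows that on $[b,p_*]$
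\begin{equation}\label{eq:small}
g=O(h^2/c)=o(\delta c),\qquad f=g+\delta\,\frac{p-b}{a-b}=o(\delta c).
\end{equation}
By contrast, $\Lambda(p_*)=F(p_*)$ is of exact order $\delta c$. So $f$, which is above $\Lambda$ at $b$, first meets $\Lambda$ at some $x\in(b,p_*)$.

On $[x,p_*]$, redefine $f$ and $g$ to be aimed at $p_*$, keeping their values at $x$ and setting $f(p_*)=F(p_*)$ and $g(p_*)=0$. Their chord slopes to $p_*$ start at $\mu$ and $-\varepsilon$, where, by \eqref{eq:small},
\[
0<\varepsilon:=\frac{g(x)}{p_*-x}=\frac{\mu\,g(x)}{F(p_*)-f(x)}=o(1).
\]
By \eqref{eq:aim}, both slopes grow at the rate $k/(p_*-p)$, whose integral diverges. So $g$ first vanishes at some $y\in(x,p_*)$, where the chord slope of $f$ is $\mu+\varepsilon$.

Put $I:=(b,y]$. The sender aims at $a$ on $(b,x]$ and at $p_*$ on $(x,y]$. The payoffs on $I$ are then $f$ and $g$, and \eqref{eq:pos} holds. The new $f$ is differentiable at $x$ by \eqref{eq:aim}, hence convex on $[0,p_*]$. Let $\Phi$ follow $f$ up to $(y+p_*)/2$ and then follow the chord to $(p_*,F(p_*))$.

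We have $f\ge\Lambda$ on $(b,x]$ and $f<\Lambda$ on $(x,y]$. By \eqref{eq:line}, the sender always aims along the steeper chord, which gives \eqref{eq:low} for $q\in\{p_*,a\}$. The slope $m$ of that chord is at most $\mu+\varepsilon\le2k$. Hence $G\Phi(p;0)\le f'(p)=m-k\le k$, which completes \eqref{eq:low}.

\subsection{Verifying the Sender's Incentives}

\paragraph*{Waiting region.}
I claim that $G\Phi(p;q)\le k(p)$ for every $p\in W$ and every $q\neq p$. Equivalently,
\[
\Phi(q)\le\Phi(p)+\Phi'(p)(q-p)+k(p)|q-p| .
\]
This holds for $q\in\{0,p_*,a\}$ by Lemma \ref{lem:cost}(b) and \eqref{eq:low}, and trivially for $q=p$. Between these points the left side is convex in $q$ and the right side is affine, so it holds on $[0,a]$. Since $\Phi(a)=v\ge\Phi(p)$, the right side is nondecreasing for $q\ge p$, so it holds above $a$ as well.

Let the sender use any admissible strategy from $p_0\in W$. Dynkin's formula states that, for every $C^1$ function $\Psi$,
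\begin{equation}\label{eq:dynkin}
\mathbb E\,\Psi(p_{t\wedge\tau})-\Psi(p_0)=\mathbb E\int_0^{t\wedge\tau}p_s(1-p_s)\sum\nolimits_q\alpha(q;p_s)\,G\Psi(p_s;q)\,ds .
\end{equation}
(This is the chain rule with compensated jumps. It applies because the belief has expected variation at most $t/2$ on $[0,t]$.) The function $\Phi$ is Lipschitz, since $0\le C\le S$ bounds the slope of $F$ at $a$. Apply \eqref{eq:dynkin} to $\Psi_n(p):=n\int_p^{p+1/n}\Phi$. As $n\to\infty$, $\Psi_n$ and $\Psi_n'$ converge pointwise to $\Phi$ and its right derivative, while $|G\Psi_n|$ is at most twice the Lipschitz constant. By dominated convergence, \eqref{eq:dynkin} holds for $\Phi$.

By the claim, the integrand for $\Phi$ never exceeds the sender's flow cost. Moreover, $\Phi\ge0$ everywhere and $\Phi=v$ wherever the receiver takes $r$. Letting $t\to\infty$ shows that her payoff is at most $\Phi(p_0)=V^\sigma(p_0)$. Outside $W$ the game ends at once. This proves condition (i).

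\paragraph*{Stopping region.}
On $[a,1]$, passing satisfies (iii) because $V^\sigma\le v$. For $p\in Z$, put
\[
J(p,q):=\frac{p(1-p)}{|q-p|}\,V^\sigma(q).
\]
The function $V^\sigma$ is convex on the closure of $I$ and on $[p_*,a]$, zero on $Z$, and constant above $a$. By the same comparison of a convex function with an affine one, $J(p,\cdot)$ is maximized at $p_*$, at $a$, or, in Case 2b, at $y$. Let the sender pass if the maximum is at most $c$, and otherwise aim at the smallest maximizer among these points. This satisfies (iii).

To see that it is admissible, first exclude the gap $(y,p_*)$ of Case 2b. On the rest of $Z$, all candidates lie to the right of $p$, and the maximum is continuous and increasing in $p$. So the belief drifts left until it reaches the closed interval on which she passes. In the gap, $\Lambda(p)>\Lambda(x)>0$ and $p>b$, so $J(p,p_*)>J(p,a)>c$. She thus aims at $y$ in the lower part of the gap and at $p_*$ in the upper part, and the belief drifts toward the one point where these tie. At that point let her split her capacity equally between them. This also satisfies (iii), and it stops the drift. In no case does the drift leave $Z$.

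On $W$, the drift comes to rest at $\xi$ or reaches $a$ or $b$ in finite time, and $a,b\notin W$ in the latter cases. So $\tau$ is well defined, and the profile is admissible.

\subsection{Verifying the Receiver's Incentives}

The receiver's net payoff $N$ equals $0$ on $Z$, $g$ on $I$, $H$ on $[p_*,a)$, and $D$ on $[a,1]$.

\paragraph*{Acting early.}
We have $N\ge\max\{0,D\}$. Indeed, $N\ge0$ by \eqref{eq:pos}, and $D<0$ below $p_*$. On $[p_*,a)$,
\[
H(p)-D(p)=d\Bigl(1-\frac pa\Bigr)-C(p)\ge\Bigl(1-\frac pa\Bigr)\Bigl(d-\frac{2c}{1-a}\Bigr)\ge0 .
\]

\paragraph*{Acting late.}
At each $p\in Z$, the sender's jumps raise $N$ at an expected rate no greater than the flow cost. In Case 1 she passes on $Z$. There $p\le b$, and $V^\sigma(p_*)=f(p_*)$ with $f$ convex, so $J(p,p_*)\le J(p,a)\le c$. In Case 2, $N$ vanishes at $p_*$ and $y$, so only the target $a$ matters. By \eqref{eq:line}, she aims at $a$ only if $\Lambda(p)\le0$. In both subcases this forces $p\le b$ for $p\in Z$. The expected gain is then $p(1-p)\Delta/(a-p)\le c$, by \eqref{eq:b}.

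Now let the belief run forever under the sender's strategy, and consider $N(p_t)$ minus the accumulated cost. While $p_t\in W$ this process is a martingale, since $N$ is the expected payoff from waiting until $p_t$ leaves $W$. While the sender passes it is constant. While she experiments in $Z$ it is a supermartingale, by the previous paragraph and because the drift stays in $Z$. Optional stopping and $N\ge\max\{0,D\}$ show that no stopping rule yields more than $N(p_0)$. This proves condition (ii), and with it Proposition \ref{prop:eq}.\qed

\end{document}
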